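\documentclass[10pt,reqno]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sz}{\mathsf z}
\newcommand{\ff}{\mathsf f}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Cubic time scale]{Existence on the cubic time scale for the Boussinesq-Full dispersion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

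\textit{Abstract}. We show that solutions of the Boussinesq-Full dispersion systems with Sobolev data exist, with uniform bounds, on the time scale $1/\e^2$ instead of $1/\e$. The result holds in one and two dimensions, and it needs no Hamiltonian structure, irrotationality or spatial decay. For two families of two-dimensional systems we show that the uniform bounds fail on every longer time scale.

\tableofcontents

\section{Introduction}
Bona, Lannes and Saut \cite{BLS} derived the following systems for the interface between two fluid layers under a rigid lid:
\begin{equation}\label{BFD}
\left\{\begin{aligned}
&(1-b\mu\Delta)\p_t\zeta+\tfrac1\gamma\nabla\cdot((1-\e\zeta)v)-\tfrac{\sqrt\mu}{\gamma^2}|D|\coth(\sqrt{\mu_2}|D|)\nabla\cdot v
+\tfrac\mu\gamma\big(a-\tfrac1{\gamma^2}\coth^2(\sqrt{\mu_2}|D|)\big)\Delta\nabla\cdot v=0,\\
&(1-d\mu\Delta)\p_tv+(1-\gamma)(1+c\mu\Delta)\nabla\zeta-\tfrac\e{2\gamma}\nabla|v|^2=0 .
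\end{aligned}\right.
\end{equation}
Here $x\in\R^n$ with $n=1,2$, $\zeta$ is the displacement of the interface, $v$ is a horizontal velocity, and $\gamma\in(0,1)$ is the density ratio. We write $V=(\zeta,v)$ and $V_0=V|_{t=0}$. The amplitude $\e$ and the shallowness parameters $\mu,\mu_2$ are always taken in the regime of the derivation,
$$\mu\sim\e\ll1,\qquad\mu_2\sim1 .$$
The coefficients satisfy
\begin{equation}\label{abcd}
a,c\le0,\qquad b,d\ge0,\qquad\text{and either }\ a+b+c+d=\tfrac13\ \text{ or }\ b=d=0 .
\end{equation}
The first alternative is the constraint of \cite{BLS}. The second one arises with strong surface tension.

Anh \cite{Anh} proved local well-posedness in several cases. If $b=d$ the system is Hamiltonian, and for $b=d>0$, $c<0$ this yields global small solutions \cite{AS,SX}. For general coefficients the reference result is that of Saut and Xu \cite{SX}, which uses the following spaces.

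\begin{definition}
Let $\|u\|_{X^s_{\mu^k}}^2=\|u\|_{H^s}^2+\mu^k\|\nabla^ku\|_{H^s}^2$ and $\cX^s=X^s_{\mu^k}\times X^s_{\mu^{k'}}$, where $(k,k')$ is given by
$$\begin{array}{c|ccccc}
&b\ne d,\ bd>0&b=d>0&b>0=d&d>0=b&b=d=0\\\hline
c<0&(3,3)&(2,2)&(4,3)&(3,4)&(1,1)\\
c=0&(1,2)&(1,2)&(2,2)&(1,3)&(0,1)
\end{array}$$
\end{definition}

\begin{thmA}[{\cite[Theorem 1.1]{SX}}]
Let $s>2+n/2$ and $M>0$. There is $T>0$ such that, if $\e,\mu$ are small enough and $\|V_0\|_{\cX^s}\le M$, then \eqref{BFD} has a unique solution in $C([0,T/\e];\cX^s)$, and $\|V(t)\|_{\cX^s}\le C\|V_0\|_{\cX^s}$.
\end{thmA}

(The non-cavitation hypothesis of \cite{SX} is automatic for small $\e$.) Longer times have since been reached for related models by bounding $\e\int\|\nabla V\|_{L^\infty}dt$ with Strichartz estimates; see \cite{PSTT,ST,Imp}, and \cite{Mel} for the linear theory. For $\mu\sim\e$ and $n=2$, the time $\e^{-5/4+}$ is obtained in \cite{PSTT} for a Whitham--Boussinesq system, and $\e^{-3/2+}$ in \cite{ST} for curl-free solutions of a capillary-gravity Boussinesq system. The Strichartz estimates for \eqref{BFD} do not bound that integral up to time $\e^{-2}$, and they give nothing for the rotational part of $v$. We know of no result reaching $\e^{-2}$ for \eqref{BFD} outside the Hamiltonian case.

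Let $\nu_\infty$ be the limiting speed of short waves, normalized so that long waves have speed $1$ when $\mu=0$:
$$\nu_\infty^2=\frac{(\gamma^{-2}-a)|c|}{bd}\ \text{ if }bd>0,\qquad
\nu_\infty^2=\frac{\gamma^{-2}-a}{b+d}\ \text{ if }c=bd=0<b+d,\qquad\nu_\infty=\infty\ \text{ otherwise}.$$
By \eqref{abcd}, $\nu_\infty>1$ whenever $bd=0$. For given $a,b,c,d$, the equality $\nu_\infty=1$ holds for at most one value of $\gamma$. Our first theorem is the existence result.

\begin{theorem}\label{T1}
Let $n=1,2$ and assume \eqref{abcd}. There is $s_0$ such that for each $s\ge s_0$ the following holds with a constant $C_0=C_0(s)$. For all $M,T>0$ there are $\e_0,C_1>0$ such that, if $\e\le\e_0$ and $\|V_0\|_{\cX^s}\le M$, then \eqref{BFD} has a unique solution $V\in C([0,T/\e^2];\cX^s)$. If $\nu_\infty\neq1$, then
\begin{equation}\label{main}
\|V(t)\|_{\cX^s}\le C_0M\,e^{C_1\e^2t},\qquad0\le t\le T/\e^2 .
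\end{equation}
If $\nu_\infty=1$, then \eqref{main} holds with $\cX^{s/3}$ on the left-hand side.
\end{theorem}

Thus, for $\nu_\infty\ne1$ and $s\ge s_0$, Theorem A holds with $T/\e^2$ in place of $T/\e$. The second theorem shows that the exponent $2$ cannot be raised.

\begin{theorem}\label{T2}
Let $n=2$ and assume \eqref{abcd}, with $c=0$ and exactly one of $b,d$ equal to zero. For each sufficiently large $s$ there are $M,c_0>0$ with the following property. For every $T\ge1$ and all sufficiently small $\e$, there is a curl-free datum with $\|V_0\|_{\cX^s}\le M$ whose solution satisfies
$$\|V(T/\e^2)\|_{\cX^s}\ge c_0\,e^{\sqrt T}.$$
\end{theorem}

\begin{remark}
The main difficulty is that waves of frequency $\gtrsim\mu^{-1/2}$ resonate with long waves, so that a normal form alone cannot work. When $b\ne d$, no conserved energy is available to control this exchange. We treat the frequencies $|\xi|\sim\mu^{-1/2}$ by means of an almost conserved wave action. Higher frequencies are treated by a weight transported with the energy of the long waves, or by a normal form when they are not resonant.

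The tools have well-known origins: normal forms and modified energies \cite{Sh,CKSTT,HITW}, Bourgain's use of non-resonance for KP-II \cite{Bo}, estimates on short time intervals \cite{KT}, wave action \cite{Wh}, ghost weights and interaction Morawetz identities \cite{Al,PV,IT}, and Gaussian beams \cite{Ra}. Normal forms were applied to a Boussinesq system in \cite{SX2}.
\end{remark}

\section{Preliminary}
\subsection{Notations}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2$. The Fourier transform is normalized so that products become convolutions. We put $\kappa=\sqrt\mu$, $r=|\xi|$, $\rho=\kappa r$, and we identify multipliers with their symbols. Let
$$N=\e^{-\alpha},\qquad u^\flat=1_{|D|\le N}u,\qquad u^\sharp=u-u^\flat,\qquad|u|_*=\int\langle\eta\rangle^{12}|\hat u(\eta)|\,d\eta .$$
Constants in $\lesssim$ and $O(\cdot)$ may depend on $s,M,T$, but not on $\e$ or on the bootstrap constant $Z$ of \eqref{ansatz}. We write $A\lessapprox B$ if $A\le CN^{C'}B$, where $C$ may also depend on $Z$ and $C'$ is an absolute constant. Logarithms of $\e$ are absorbed in this notation. We fix $\alpha$ so small that each of the finitely many factors $N^{C'}$ below is at most $\e^{-1/100}$, and we take $s_0\ge100/\alpha$. Finally, $o(1)$ refers to $\e\to0$ with all other constants fixed.

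The rest of this section describes the linear waves. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4.

\subsection{The dispersion relation}
Set $\sigma=\gamma^{-1}\kappa r\coth(\sqrt{\mu_2}r)$ and\footnote{The sign of the term $-\sigma$ is the one in \eqref{BFD}. The auxiliary operator $A(D)$ of \cite{SX} is printed with the opposite sign.}
$$\sA=1-\sigma+\sigma^2-a\rho^2\sim\langle\rho\rangle^2,\qquad\sB=1+b\rho^2,\qquad\sC=1-c\rho^2,\qquad\sD=1+d\rho^2 .$$
After multiplying $v$ and $t$ by constants depending on $\gamma$, the system \eqref{BFD} becomes
\begin{equation}\label{S}
\sB\p_t\zeta+\sA\nabla\cdot v=\e\nabla\cdot(\zeta v),\qquad\sD\p_tv+\sC\nabla\zeta=\tfrac\e2\nabla|v|^2 .
\end{equation}
We abbreviate it as $\p_tV=\cL V+\e Q(V,V)$, with $Q$ symmetric. Define
$$\nu=\sqrt{\frac{\sA\sC}{\sB\sD}},\qquad\omega=r\nu,\qquad g=\frac{d\omega}{dr},\qquad\sz=r\sqrt{\frac{\sA\sD}{\sB\sC}}\sim r\langle\rho\rangle^{k'-k},\qquad h=\frac1\sB+\frac1\sD+\frac\nu\sA\lesssim\min(1,\nu).$$
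In the unknowns $p=\sqrt{\sB\sC}\,\zeta$, $q=\sqrt{\sA\sD}\,v$, the linear system reads
\begin{equation}\label{pq}
\p_tp+\nu\nabla\cdot q=0,\qquad\p_tq+\nu\nabla p=0 .
\end{equation}
Write $v=\nabla\phi+W$, where $W$ is divergence free ($W=0$ if $n=1$), and identify $W$ with $(0,W)$. Then $W$ is independent of time and $\cL W=0$. We call $V$ \emph{acoustic} if $W=0$. On acoustic vectors the symbol $\cL(\xi)$ has the eigenvalues $\pm i\omega$, and $Q$ takes acoustic values. For $\rho\lesssim1$ the spectral projections are bounded, and the symbol of $Q$ is bounded by a constant times the output frequency.

For a positive symbol $m$ we write $\ell_m=(r/m)\,dm/dr$.

\begin{lemma}\label{disp}
(i) There is $\rho_0>0$ such that $\frac12\le g\le1$ and $-dg/dr\sim\kappa r/\langle r\rangle$ for $\rho\le8\rho_0$.

(ii) $\sB+\sD+\sC g/\nu\gtrsim\sB+\sD$ for all $r$.

(iii) As $\rho\to\infty$, $g\to\nu_\infty$ uniformly in $\e$. For large $\rho$ we have $|\ell_g|\lesssim1$; moreover $g\sim\nu$ if $\nu_\infty>0$, and $g\sim h\sim\rho^{-2}$ if $\nu_\infty=0$.
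\end{lemma}
\begin{proof}
(i) For bounded $\rho$ we have $\nu=1-\sigma/2+\nu_2$, where $\nu_2$ is smooth and even, and $|\p_r^j\nu_2|\lesssim\kappa^2\langle r\rangle^{2-j}$. Hence $\p_r^2(r\nu_2)=O(\kappa^2r)$. On the other hand,
$$(x^2\coth x)''=2\sinh^{-3}x\,\big[(\sinh x-x)^2+(\cosh x-1)(\sinh^2x+x^2)\big]\sim x/\langle x\rangle .$$

(ii) A direct computation gives
\begin{equation}\label{gnu}
g/\nu=\tfrac12\ell_\sA+\sB^{-1}+\sD^{-1}-\sC^{-1}.
\end{equation}
Since $0\le\ell_\sigma\le1$ and $\sA\ge\frac34$, we have $\ell_\sA\ge-\frac16$. This suffices if $b=d=0$. Otherwise $b+d\ge|c|$, so $\sC\le\sB+\sD-1$, and the expression in (ii) is at least $\frac{11}{12}(\sB+\sD-1)$.

(iii) For $\rho\ge1$ we have $\sigma=\rho/\gamma$ up to exponentially small terms, and we expand in powers of $1/\rho$. If $\nu_\infty=0$, then $\sC=1$, $\nu\sim\rho^{-1}$, and \eqref{gnu} gives $g/\nu=\sigma/(2\sA)+O(\rho^{-2})$.
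\end{proof}

\subsection{Technical lemmas}
A \emph{free wave} is a solution of $\p_tu=\cL u$, or a scalar component of such a solution. If $n=1$ we use the components $p\pm q$, whose group velocities are $G=\pm g(|\xi|)$.

For an interval $I$, let $\|u\|_{Y(I)}$ be the infimum of the numbers $A$ such that $u=\int e^{it\varpi}u_\varpi\,dP(\varpi)$ on $I$, where $P$ is a probability measure and the $u_\varpi$ are free waves with $\|u_\varpi(0)\|\le A$. This norm is only used for $\rho\lesssim1$. Multilinear estimates that hold for free waves, uniformly in the factors $e^{it\varpi}$, extend to $Y(I)$. Expanding the even reflection of $e^{-t\cL}u$ in a Fourier series in $t$ gives
\begin{equation}\label{Y}
\|u\|_{Y(I)}\lesssim\|u(\inf I)\|+|I|^{1/2}\|(\p_t-\cL)u\|_{L^2(I\times\R^n)} .
\end{equation}
Let $B_m$ be the bilinear multiplier with symbol $m(\xi_1,\xi_2)$, and let $\chi_I(t)=e^{-t^2/|I|^2}$.

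\begin{lemma}\label{free}
Let $u,u_j$ be scalar free waves with spectrum in $\{\rho\le8\rho_0\}$ and norm at most $1$. In (a) and (b), assume that they are acoustic with spectrum in $\{r\le2N^4\}$.

(a) If $n=2$, then $\|u\|_{L^6_xL^2_t}\lessapprox1$, and $\|u\|_{L^q_tL^p_x}\lessapprox\kappa^{-1/(2q)}$ for $\frac1p+\frac1q=\frac12$, $q>2$.

(b) If $n=1$, then $\big||\xi_1|-|\xi_2|\big|\lessapprox\kappa^{-1/2}|G_1-G_2|^{1/2}$. Moreover,
$$\|B_m(u_1,u_2)\|_{L^2_{t,x}}\lesssim1\ \text{ if }|m|\le|G_1-G_2|^{1/2},\qquad\|\chi_IB_m(u_1,u_2)\|_{L^2_{t,x}}\lessapprox|I|^{1/3}\kappa^{-1/6}\ \text{ if }|m|\le1 .$$

(c) Let $u_1=u_1^\flat$, and let $u_2$ be acoustic with spectrum in $\{r\ge50N\}$. If $|m|\le(\kappa|\xi_2|)^{1/2}$, then $\|B_m(u_1,u_2)\|_{L^2_{t,x}}\lesssim\|u_1(0)\|_{H^2}$.

(d) Let $|I|\le\e^{-2}$ and $|m|\le m_{12}(\xi_1,\xi_2)\,m_{34}(\xi_3,\xi_4)$. Let $u_j^+$ be the free wave obtained by replacing $\hat u_j(0)$ with its modulus. Then, uniformly in $\varpi$,
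$$\Big|\int_Ie^{it\varpi}\int_{\sum\xi_j=0}m\prod_{j=1}^4\hat u_j(t,\xi_j)\,dt\Big|\lesssim|\log\e|\;\|\chi_IB_{m_{12}}(u_1^+,u_2^+)\|_{L^2_{t,x}}\|\chi_IB_{m_{34}}(u_3^+,u_4^+)\|_{L^2_{t,x}} .$$
\end{lemma}
\begin{proof}
(a) The first bound follows from Plancherel's theorem in $t$, Minkowski's inequality, and the Stein--Tomas $L^2\to L^6$ extension estimate on each circle.

For the second bound, consider the kernel of $e^{it\omega}$ localized to $r\sim\lambda$, as in \cite{GPW}. Unless $|x|\sim|t|$, it is $O(\lambda/|t|)$ by one integration by parts. If $|x|\sim|t|$, the asymptotics of $J_0$ and van der Corput's lemma in $r$ bound it by $|t|^{-1}(\lambda/|\p_rg(\lambda)|)^{1/2}\lessapprox\kappa^{-1/2}|t|^{-1}$. The $TT^*$ argument and Littlewood--Paley theory conclude.

(b) The first claim follows from Lemma \ref{disp}(i). The map sending $(\xi_1,\xi_2)$ to the space-time frequency of the product is at most two-to-one, with Jacobian $|G_1-G_2|$. This gives the second claim. For the third, split according to whether $\big||\xi_1|-|\xi_2|\big|$ is smaller or larger than $l=(\kappa|I|)^{-1/3}$. The first part is $O((|I|l)^{1/2})$ by Bernstein's inequality, and the second is $\lessapprox\kappa^{-1/2}l^{-1}$.

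(c) Fix the output frequency $\xi$, and let $\Omega(\xi_1)$ be the sum of the two time frequencies. By the Cauchy--Schwarz inequality it suffices to show that $\int\delta(\Omega-\varpi)\langle\xi_1\rangle^{-4}d\xi_1\lesssim(\kappa|\xi|)^{-1}$. If $u_1$ is acoustic, the radial derivative of $\Omega$ has modulus at least $g(|\xi_1|)-g(|\xi-\xi_1|)\gtrsim\kappa|\xi|$. If $u_1$ is stationary, the derivative of $\Omega$ in the direction $\xi$ has modulus $\gtrsim1$.

(d) Let $\Omega=O(1/\kappa)$ be the sum of the four time frequencies. The time integral is $\lesssim|I|\langle|I|(\Omega+\varpi)\rangle^{-1}$. Cut the range of $\Omega$ into intervals of length $1/|I|$, and majorize the indicator function of each by a translate of $C|I|^{-1}\widehat{\chi_I^2}\ge0$. Then return to physical space and use the Cauchy--Schwarz inequality. The sum over the intervals costs the logarithm.
\end{proof}

The next lemma provides a weight that increases along supersonic curves.

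\begin{lemma}\label{ghost}
Let $n=2$, $|e|=1$, $u=u^\flat$ and $\|\langle D\rangle^5u\|_{Y(I)}<A$. There are functions $\Phi$ and $\varphi\ge0$ of $(t,x\cdot e)$ such that, for $|\beta|\le2$,
$$|\Phi|\lesssim A^2,\quad\nabla\Phi=\varphi^2e,\quad|\p_t\Phi|\le(1+o(1))\varphi^2,\quad|\p^\beta u|+|\nabla\varphi|\lesssim\varphi\lesssim A,\quad\varphi(t,x)\lesssim\langle x-x'\rangle\varphi(t,x').$$
The Fourier transform of $\varphi^2$ in $x$ is a measure of mass $O(A^2)$. In particular, along any curve with $\dot x\cdot e\ge g_*>1$,
\begin{equation}\label{trace}
\int_I(|u|^2+|\nabla u|^2)(t,x(t))\,dt\lesssim A^2 .
\end{equation}
\end{lemma}
\begin{proof}
Take a representation of $u$ in which all the $u_\varpi$ have spectrum in $\{r\le N\}$, and let $(p_\varpi,q_\varpi)$ be the corresponding solutions of \eqref{pq}. Put $\mathfrak e=\int|\langle D\rangle^5(p_\varpi,q_\varpi)|^2dP$ and
$$\Phi=\int\arctan((x-x')\cdot e)\,\mathfrak e(t,x')\,dx',\qquad\varphi^2=\int\langle(x-x')\cdot e\rangle^{-2}\,\mathfrak e(t,x')\,dx' .$$
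The function $\p^\beta u_\varpi$ is the convolution of $\langle D\rangle^5(p_\varpi,q_\varpi)$ with a kernel bounded in $\langle x\rangle^{-1}L^2$. This gives $|\p^\beta u|\lesssim\varphi$.

If $\nu$ were equal to $1$, the local energy identity for \eqref{pq} would give $|\p_t\Phi|\le\varphi^2$. The operator $(\nu-1)\nabla$, smoothly truncated to $r\le2N$, has a kernel $K$ with $\|\langle x\rangle^3K\|_{L^1}\lessapprox\kappa$. Since $|\arctan y-\arctan y'|\lesssim\langle y-y'\rangle^3\langle y\rangle^{-1}\langle y'\rangle^{-1}$, Schur's test shows that it contributes $o(1)\varphi^2$.

The other properties are immediate. For \eqref{trace}, note that $\frac d{dt}\Phi(t,x(t))\gtrsim\varphi^2$.
\end{proof}

\section{Existence on the cubic time scale}
\subsection{Proof of Theorem \ref{T1}}
We assume $\nu_\infty\ne1$ until Section \ref{exc}. Let $V\in C([0,t^*];\cX^s)$ be a solution, with $t^*\le T/\e^2$, such that
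\begin{equation}\label{ansatz}
\|V_0\|_{\cX^s}\le M,\qquad\|V(t)\|_{\cX^s}\le Z\quad\text{on }[0,t^*].
\end{equation}
Then $|V^\sharp|_*\le\e^{10}$ for small $\e$. In the next two statements $\e$ is small depending on $Z$, while $C_0=C_0(s)$ and $C_1=C_1(s,M,T)$ do not depend on $Z$.

\begin{proposition}\label{low}
On $[0,t^*]$ we have $\|1_{|D|\le N^2}V\|_{\cX^s}\le\frac12C_0M$, and hence $|V|_*\lesssim1$. If $n=2$, then $\|\langle D\rangle^{20}V^\flat\|_{Y([0,t^*])}\lesssim1$. If in addition $W=0$, then $\|\langle D\rangle^{20}(V-e^{t\cL}V_0)^\flat\|_{Y([0,t^*])}=o(1)$.
\end{proposition}

\begin{proposition}\label{high}
On $[0,t^*]$ we have $\|1_{|D|>N^2}V(t)\|_{\cX^s}\le\frac12C_0Me^{C_1\e^2t}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $Z=2C_0Me^{C_1T}$. The two propositions give \eqref{main} on $[0,t^*]$, which improves \eqref{ansatz} by a factor $2$. By Theorem A and continuity, the solution extends to $t^*=T/\e^2$.
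\end{proof}

\subsection{A priori estimates for the low frequencies}
We prove Proposition \ref{low}.

{\bf Step 1. Truncation.} Let $N_1=N^2$. Let $\chi_0$ be a smooth radial function, equal to $1$ on the unit ball and supported in the ball of radius $2$. Define $\tilde Q$ by multiplying the symbol of $Q$ by
$$\Xi=\chi_0\Big(\frac{\xi_1}{N_1^2}\Big)\chi_0\Big(\frac{\xi_2}{N_1^2}\Big)\chi_0\Big(\frac{\xi_1+\xi_2}{N_1^2}\Big)\Big[1-\Big(1-\chi_0\Big(\frac{\xi_1}{N_1}\Big)\Big)\Big(1-\chi_0\Big(\frac{\xi_2}{N_1}\Big)\Big)\Big].$$
Put $w=\langle\xi\rangle^s\langle\xi/N_1\rangle^{-2s}$ and $U=1_{|D|\le2N_1^2}V$. In this subsection $W$ is truncated in the same way. On the support of $\Xi$ one input has frequency at most $2N_1$, so $w(\xi_1+\xi_2)\lesssim w(\xi_1)w(\xi_2)$ there. We have
\begin{equation}\label{trunc}
\p_tU=\cL U+\e\tilde Q(U,U)+\mathcal F,\qquad\|w\mathcal F\|\lessapprox N_1^{-s}\le\e^{10}.
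\end{equation}
Indeed, $\mathcal F$ contains two kinds of interactions. In the first, both inputs have frequency at least $N_1$, and we use $w\lesssim N_1^s$. In the second, one input and the output have frequency at least $N_1^2/2$, and there $w\sim1$. In both cases \eqref{ansatz} gives the bound.

{\bf Step 2. A bilinear estimate.} Let $\tau=T/\e^2$ if $n=2$, and $\tau=\e^{-4/3}$ if $n=1$. For acoustic $u$ and $L\in\{2^j/\tau:j\ge0\}$, let $u_L$ be the part of $u$ for which the time frequency of $e^{-t\cL}u$ has size $L$ (size at most $L$ when $j=0$). Set
$$\|u\|_X=\sum_LL^{1/2}\|u_L\|_{L^2_{t,x}},\qquad\|u\|_{X'}=\sum_LL^{-1/2}\|u_L\|_{L^2_{t,x}} .$$
Then $X\subset Y$. We use the standard linear estimate
$$\Big\|\chi_0(t/\tau)\Big(e^{t\cL}u_0+\int_0^te^{(t-t')\cL}f\,dt'\Big)\Big\|_X\lesssim\|u_0\|+\|f\|_{X'} .$$
We claim that
\begin{equation}\label{bil}
\|w\tilde Q(u_1,u_2)\|_{X'}\lessapprox\e^{-11/12}\|wu_1\|_X\|wu_2\|_X,\qquad\|w\tilde Q(W,u_2)\|_{X'}\lessapprox\e^{-11/12}\|wW\|\,\|wu_2\|_X .
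\end{equation}
The weight can be dropped by Step 1. By Bernstein's inequality, the $L^2_{t,x}$ norm of the output is $\lessapprox\tau^{1/2}$ times the product of the norms of the inputs. This takes care of the output modulations $L\ge\tau$, and only $O(|\log\e|)$ values of $L$ remain.

By duality it is therefore enough to consider scalar functions $u_j$, of modulation $L_j$ and with nonnegative space-time Fourier transforms, normalized by $L_j^{1/2}\|u_j\|_{L^2_{t,x}}=1$. We must show that the trilinear form with symbol $\max|\xi_j|$ is $\lessapprox\e^{-11/12}$. Note that $\|u_j\|_{L^2_{t,x}}\le\tau^{1/2}$, and that Lemma \ref{free}(a) and the first bilinear bound of Lemma \ref{free}(b) apply to the $u_j$. For three acoustic waves, relabel so that $r_3\le r_1\le r_2$, where $r_j=|\xi_j|$.

{\it The case $n=1$.} Here $r_2\ge2r_3$, so $r_2\lessapprox\kappa^{-1/2}|G_2-G_3|^{1/2}$. By Lemma \ref{free}(b), the form is $\lessapprox(\tau/\kappa)^{1/2}\sim\e^{-11/12}$.

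{\it The case $n=2$, three acoustic waves.} Let $r_0=\e^{13/12}$. In the region $r_3\le r_0$, Bernstein's inequality gives $\|u_3\|_{L^\infty_{t,x}}\lesssim r_0$, so the contribution is $\lessapprox\tau r_0\lesssim\e^{-11/12}$. In the region $r_3\ge r_0$, Lemma \ref{disp}(i) gives, for all signs,
\begin{equation}\label{nonres}
|\omega(r_1)\pm\omega(r_2)\pm\omega(r_3)|\ge\omega(r_1)+\omega(r_3)-\omega(r_1+r_3)\gtrsim\kappa\,r_1r_2r_3/\langle r_2\rangle .
\end{equation}
Hence $r_2\lessapprox(\max L_j)^{1/2}(\kappa r_0)^{-1/2}$. We put the factor with the largest modulation in $L^2_{t,x}$ and the other two in $L^4_{t,x}$. The contribution is $\lessapprox(\kappa r_0)^{-1/2}\kappa^{-1/4}\sim\e^{-11/12}$.

{\it The case $n=2$, one input equal to $W$.} Interpolating between $L^6_xL^2_t$ and $L^2_xL^2_t$ gives $\|u_j\|_{L^4_xL^2_t}\lessapprox\tau^{1/8}$. So the form is $\lessapprox\tau^{1/4}\|W\|$. This proves \eqref{bil}.

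{\bf Step 3. Conclusion for $n=2$.} Let $U_s=\e\cL^{-1}\tilde Q(W,W)$. The symbol of $\cL^{-1}\tilde Q$ is bounded, so $\|U_s\|_{H^{21}}\lesssim\e$ and $\|wU_s\|_{H^1}\lessapprox\e$. For time-independent $f$ we have $\|\chi_0(t/\tau)f\|_X\lesssim\tau^{1/2}\|f\|_{H^1}$, because $\|u\|_X\lesssim\|u\|_{L^2_{t,x}}+\|(\p_t-\cL)u\|_{L^2_{t,x}}$.

Extend $\mathcal F$ by zero outside $[0,t^*]$, and consider the equation
$$U'=\chi_0(t/\tau)\Big[e^{t\cL}(U(0)-W)+(e^{t\cL}-1)U_s+\int_0^te^{(t-t')\cL}\big(\mathcal F+\e\tilde Q(2W+U',U')\big)dt'\Big].$$
By \eqref{bil}, the right-hand side is a contraction on a ball $\|wU'\|_X\lessapprox1$. At the fixed point, the integral term is $\lessapprox\e^{1/12}$ in the same norm. Since \eqref{trunc} is an ordinary differential equation in $L^2$, uniqueness gives $U=W+U'$ on $[0,t^*]$. All the claims of Proposition \ref{low} for $n=2$ follow.

{\bf Step 4. Conclusion for $n=1$.} The same fixed point gives $\|wU\|_{Y(I)}\lessapprox1$ on each interval $I\subset[0,t^*]$ with $|I|\le\tau=\e^{-4/3}$. The components $u_\iota=p+\iota q$ of $U$, $\iota=\pm1$, are real and satisfy
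$$\p_t\hat u_\iota+i\iota\xi\nu\hat u_\iota=i\e\xi\sum_{\iota_1,\iota_2}\int_{\xi_1+\xi_2=\xi}\Gamma_\iota^{\iota_1\iota_2}(\xi_1,\xi_2)\,\hat u_{\iota_1}(\xi_1)\hat u_{\iota_2}(\xi_2)+\hat{\mathcal F}_\iota .$$
The symbols $\Gamma$ are real, even and symmetric in the two inputs. They contain the factor $\Xi$, and all their derivatives are bounded. The cubic part of $\frac d{dt}\sum\|wu_\iota\|^2$ is $i\e\sum\int_{\xi_1+\xi_2+\xi_3=0}M_3\prod\hat u_{\iota_j}(\xi_j)$, where
$$M_3=-\tfrac23\sum_{j=1}^3w(\xi_j)^2\,\xi_j\,\Gamma_{\iota_j}^{\iota_k\iota_l}(\xi_k,\xi_l),\qquad\{j,k,l\}=\{1,2,3\}.$$
This symbol is odd, and it and its derivatives are $\lessapprox\prod w(\xi_j)$. If $\iota_1=\iota_2$, it vanishes on $\xi_3=0$, because $\Gamma$ is even.

Let $\Omega=\sum\iota_j\xi_j\nu(\xi_j)$. If the three signs agree, then $M_3$ and $\Omega$ are both smooth multiples of $\xi_1\xi_2\xi_3$. The quotient $\Omega/(\kappa\xi_1\xi_2\xi_3)$ has derivatives $\lessapprox1$, and its inverse is $\lessapprox1$ by \eqref{nonres}. If $\iota_1=\iota_2=-\iota_3$, then $M_3$ and $\Omega$ are smooth multiples of $\xi_3$, and $|\Omega/\xi_3|=2+o(1)$. In all cases $M_3/\Omega$ is real and even, and it and its gradient are $\lessapprox\kappa^{-1}\prod w(\xi_j)$. (The divisions are done on unit squares, on which $w$ varies by a bounded factor.) Hence
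$$E=\sum\|wu_\iota\|^2+\e\sum\int\frac{M_3}\Omega\prod\hat u_{\iota_j}=\sum\|wu_\iota\|^2+o(1),\qquad\frac{dE}{dt}=i\e^2\sum\int M_4\prod_{j=1}^4\hat u_{\iota_j}+O(\e^5).$$
The symmetrized symbol $M_4$ is odd, and it and its gradient are $\lessapprox\kappa^{-1}\prod w(\xi_j)$. We claim that
$$|M_4|\lessapprox\kappa^{-3/2}\prod w(\xi_j)\,\max_{i,j}|G_i-G_j|^{1/2}.$$
This is clear unless the four signs agree and $l=\max\big||\xi_i|-|\xi_j|\big|\le1$. In that case the point $(\xi_1,\dots,\xi_4)$ lies within $O(l)$ of a permutation of some $(\xi,-\xi,\xi,-\xi)$. There $M_4$ vanishes, being odd and symmetric. So we gain a factor $l$, and Lemma \ref{free}(b) gives the claim.

By Lemma \ref{free}(b),(d), the variation of $E$ over an interval of length at most $\tau$ is $\lessapprox\e^2\kappa^{-3/2}\tau^{1/3}\kappa^{-1/6}$. There are $O(\e^{-2}\tau^{-1})$ such intervals, so the total variation is $\lessapprox\kappa^{-5/3}\tau^{-2/3}\sim\e^{1/18}$. This completes the proof of Proposition \ref{low}. \qed

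\subsection{Reduction of the high frequencies to a scalar equation}\label{scalar}
From now on, operators act on functions with spectrum in $\{r\ge50N\}$. We describe them by their Fourier kernels, with input frequency $\xi'$, output frequency $\xi$, and $\eta=\xi-\xi'$, $\bar\xi=(\xi+\xi')/2$. A prime on a symbol means evaluation at $\xi'$. An operator whose kernel is bounded by $K(\eta)$ has norm at most $\|K\|_{L^1}$.

Let $\chi=\chi_0(40\eta/|\xi+\xi'|)$. For a symbol $\mathsf a(x,\xi)$, let $T_{\mathsf a}$ be the operator with kernel $\chi\,\hat{\mathsf a}(\eta,\bar\xi)$; then $T_{\mathsf a}^*=T_{\bar{\mathsf a}}$. If $m$ is a positive radial function with $|\ell_m|\lesssim1$, we write $\mathsf a\in S(m)$ when
$$|\hat{\mathsf a}(\eta,\xi)|+r|\nabla_\xi\hat{\mathsf a}(\eta,\xi)|\le m(\xi)K(\eta)$$
for a measure $K$ with $\int\langle\eta\rangle^4K\lesssim1$. The class $S(1)$ is a Banach algebra. By the mean value theorem, if $\mathsf a\in S(m)$, $\mathsf b\in S(\tilde m)$ and $m\tilde m\lesssim r$, then $T_{\mathsf a}T_{\mathsf b}-T_{\mathsf{ab}}$ is bounded on $L^2$.

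{\bf Step 1. The unknown.} Fix a large constant $R$, according to Lemma \ref{disp}(iii). Let
$$\ff_*=\sz\,r^{2s}\langle\rho\rangle^{2k}(1+N^4/r^2)^{-s}.$$
We use a weight $\ff$, equal to $\ff_*$ for $\rho\le\rho_0/2$, whose logarithmic derivative $F=\ell_\ff$ interpolates smoothly between the following two prescriptions:
\begin{equation}\label{F}
F=F_0\ \text{ for }\rho\in[\rho_0,2R],\qquad F=\ell_{\ff_*}\ \text{ for }\rho\notin[\rho_0/2,4R].
\end{equation}
Here $F_0$ is the smooth bounded function defined by \eqref{action} below. Thus $\ff\sim\ff_*$. Let $\chi_N=1-\chi_0(D/100N)$ and
$$m_1=\sqrt{\ff/\sz},\qquad m_2=\sqrt{\ff\sz},\qquad\psi=\chi_N(m_1\zeta+im_2\phi),\qquad\mathsf w=\chi_N\,m_2r^{-1}W .$$
With constants depending only on $s$, we have
\begin{equation}\label{equiv}
\|1_{|D|>N^2}V\|_{\cX^s}\lesssim\|\psi\|+\|\mathsf w\|\lesssim\|V\|_{\cX^s},\qquad\|\mathsf w\|\lesssim M .
\end{equation}

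We paralinearize the products in \eqref{S} with the cutoff $\chi$. This gives
\begin{equation}\label{psi}
\p_t\psi=(-i\omega+\e\cK)\psi+\e\mathcal J\bar\psi+\e\mathcal H\mathsf w+O_{L^2}(\e^4).
\end{equation}
The kernels of $\cK$ (upper signs), $\mathcal J$ (lower signs) and $\mathcal H$ are
$$\frac{i\chi}2\Big[\frac{m_1}{\sB m_1'}\,\xi\cdot\hat v(\eta)\pm\frac{m_2}{\sD m_2'}\,\xi'\cdot\hat v(\eta)\pm\frac{m_1}{\sB m_2'}\,\xi\cdot\xi'\,\hat\zeta(\eta)\Big],\qquad i\chi\,\frac{r'}{m_2'}\Big[\frac{m_1}\sB\,\hat\zeta(\eta)\,\xi+\frac{m_2}\sD\,\hat v(\eta)\Big].$$
The remainder in \eqref{psi} has two parts. The commutators with $\chi_N$ live at $r\sim N$, where $m_1\lesssim N^{-s}r^s$. In the paraproduct remainder, both inputs have frequency $\gtrsim|\xi|\ge100N$. By \eqref{ansatz}, both parts are $\lessapprox N^{-s}$.

Up to operators with kernels $O(|\eta||\hat V(\eta)|)$, the operators $\cK,\mathcal J,\mathcal H$ are equal to $iT_{\mathsf k},iT_{\mathsf j},iT_{\mathsf h}$. The symbols $\mathsf k,\mathsf j,\mathsf h\in S(hr)$ are real and linear in $V$, and
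\begin{equation}\label{k}
\mathsf k=\tfrac12\big[(\sB^{-1}+\sD^{-1})\,\xi\cdot v+\nu\sA^{-1}r\,\zeta\big].
\end{equation}

{\bf Step 2. Elimination of $\bar\psi$ and $\mathsf w$.} Let $\cK^\flat$ be the operator $\cK$ built on $V^\flat$. On its kernel $\chi=1$.

\begin{lemma}\label{dec}
There are operators $\mathcal R,\mathcal S$ of norm $O(\e)$ such that $\Psi=\psi+\mathcal R\bar\psi+\mathcal S\mathsf w$ satisfies
\begin{equation}\label{Psi}
\p_t\Psi=(-i\omega+\e\cK^\flat+iT_{\mathsf q})\Psi+\mathcal G,\qquad\|\mathcal G\|\lesssim\e^2|V|_*(\|\psi\|+\|\mathsf w\|)+\e^3,
\end{equation}
where $\mathsf q\in(\e^2|V|_*+\e^3)S(r)$ is real.
\end{lemma}
\begin{proof}
Write $\bar\cK u=\overline{\cK\bar u}$ and $\check{\mathsf a}(x,\xi)=\mathsf a(x,-\xi)$, and put $\mathcal A=-i\omega+\e\cK+\e\mathcal R\bar{\mathcal J}$. Then $(\p_t-\mathcal A)\Psi=\mathcal E_1\bar\psi+\mathcal E_2\mathsf w+O(\e^4)$, where
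$$\mathcal E_1=\e\mathcal J+\p_t\mathcal R+\mathcal R(i\omega+\e\bar\cK)-\mathcal A\mathcal R,\qquad\mathcal E_2=\e\mathcal H+\e\mathcal R\bar{\mathcal H}+\p_t\mathcal S-\mathcal A\mathcal S .$$
Since $hr/\omega\lesssim1$, the equations
$$\e\mathsf j+2\omega\mathsf r-\e(\mathsf k+\check{\mathsf k})\mathsf r+\e\check{\mathsf j}\,\mathsf r^2=0,\qquad\e\mathsf h-\e\mathsf r\check{\mathsf h}+(\omega-\e\mathsf k+\e\mathsf r\check{\mathsf j})\mathsf s=0$$
can be solved by iteration, with real symbols $\mathsf r,\mathsf s\in\e S(h/\nu)$.

Take first $\mathcal R=T_{\mathsf r}$ and $\mathcal S=T_{\mathsf s}$. Then the first order symbols of $\mathcal E_1$ and $\mathcal E_2$ vanish. By the composition rule, the terms of degree at least two in $V$ have norm $O(\e^2|V|_*)$; we include among them the nonlinear part of $\p_tV$. The terms linear in $V^\sharp$ have norm $O(\e^{10})$. The remaining terms have kernels $\e\,\mathsf e_j(\xi,\xi')\hat V^\flat(\eta)$, where the matrices $\mathsf e_j$ satisfy $|\mathsf e_j|\lesssim\langle\eta\rangle$.

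We cancel these by adding to $\mathcal R$ and $\mathcal S$ the operators with kernels
$$-\e\,\mathsf e_1\big(i\omega+i\omega'+\cL(\eta)\big)^{-1}\hat V^\flat(\eta),\qquad-\e\,\mathsf e_2\big(i\omega+\cL(\eta)\big)^{-1}\hat V^\flat(\eta).$$
The inverses are $O(1/\omega)$, because $\omega(\eta)\le\omega(\xi)/2$. Hence the products of these corrections with $\e\cK$, $\e\mathcal J$, $\e\mathcal H$, and with their conjugates, are $O(\e^2|V|_*)$. So are the nonlinear parts of their time derivatives. Finally, take $\mathsf q=-\e\mathsf r\check{\mathsf j}+\e\mathsf k^\sharp$, where $\mathsf k^\sharp$ is \eqref{k} evaluated on $V^\sharp$.
\end{proof}

{\bf Step 3. The energy flux.} By \eqref{Psi}, $\frac d{dt}\|\Psi\|^2=\e\langle(\cK^\flat+\cK^{\flat*})\Psi,\Psi\rangle+2\operatorname{Re}\langle\mathcal G,\Psi\rangle$. Put $X_1=\ff/\sB$ and $X_2=\ff/\sD$. The kernel of $\cK^\flat+\cK^{\flat*}$ is $\mathsf n(\xi,\xi')\hat V^\flat(\eta)$, where
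\begin{equation}\label{n}
\mathsf n\hat V=\frac i{2\sqrt{\ff\ff'\sz\sz'}}\Big[\sz'(X_1-X_2')\,\xi\cdot\hat v+\sz(X_2-X_1')\,\xi'\cdot\hat v+(X_1-X_1')\,\xi\cdot\xi'\,\hat\zeta\Big].
\end{equation}
We shall use three properties of $\mathsf n$.

First, $\mathsf n$ is odd in $\eta$ for fixed $\bar\xi$, and $|\mathsf n|+r|\nabla_{\bar\xi}\mathsf n|\lesssim h|\eta|$.

Second, suppose that $\hat V=(0,\hat W)$ with $\eta\cdot\hat W=0$. Then $\xi\cdot\hat W=\xi'\cdot\hat W$, and the bracket in \eqref{n} vanishes for $r=r'$. So $\mathsf n\hat V$ is equal to $r-r'$ times a symbol in $S(h)$.

Third, Taylor's formula shows that, up to $O(|\eta|^3r^{-2}|\hat V^\flat|)$, the kernel is that of $T_{\mathsf n_1}$, where $e=\xi/r$ and
\begin{equation}\label{n1}
\begin{gathered}
\mathsf n_1=\tfrac12\big[A_1\,e\cdot(e\cdot\nabla)v^\flat+A_2\nabla\cdot v^\flat+A_3\,e\cdot\nabla\zeta^\flat\big],\\
A_1=\frac{F-\ell_\sB}\sB+\frac{F-\ell_\sD}\sD-A_2\ell_\sz,\qquad A_2=\frac1\sB-\frac1\sD,\qquad A_3=\frac\nu\sA(F-\ell_\sB).
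\end{gathered}
\end{equation}

We define $F_0$ as the value of $F$ for which
\begin{equation}\label{action}
A_1+gA_3+g^2A_2=0\quad(n=2),\qquad A_1+A_2+gA_3=0\quad(n=1).
\end{equation}
In both equations the coefficient of $F$ is $(\sB+\sD+\sC g/\nu)/(\sB\sD)$, which is positive by Lemma \ref{disp}(ii). With this choice, $\|\Psi\|^2$ plays the role of a wave action in the range $\rho_0\le\rho\le2R$.

\subsection{A priori estimates for the high frequencies}
We prove Proposition \ref{high}. The computations are justified by applying $\chi_0(D/\lambda)$ to \eqref{Psi} and letting $\lambda\to\infty$: the commutators are uniformly bounded and tend to zero strongly.

Split the flux by a smooth partition $1=\chi_1+\chi_2+\chi_3$ in the variable $\bar\xi$, with supports in $\{\rho\le2\rho_0\}$, $\{\rho_0\le\rho\le2R\}$ and $\{\rho\ge R\}$ respectively. We call a term \emph{admissible} if its integral over $[0,t]$ is at most
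$$C\e^2\int_0^t(\|\Psi\|^2+M^2)\,dt'+o(1),$$
with $C$ independent of $Z$. The term $2\operatorname{Re}\langle\mathcal G,\Psi\rangle$ is admissible.

If $y\in S(1)$ is linear in $V^\flat$, then \eqref{Psi} and the composition rule give
\begin{equation}\label{corr}
\frac d{dt}\,\e\langle T_y\Psi,\Psi\rangle=\e\big\langle(T_{\dot y}+i[\omega,T_y])\Psi,\Psi\big\rangle+\text{admissible terms},
\end{equation}
where $\dot y$ is obtained from $y$ by replacing $V^\flat$ with $\cL V^\flat$. In Steps 1 and 3 we use the operators $\mathcal Y_j$ with kernels
\begin{equation}\label{hom}
-\chi_j\,\mathsf n\,\big(i\omega-i\omega'+\cL(\eta)\big)^{-1}\hat V^\flat(\eta).
\end{equation}
For these, the first term on the right of \eqref{corr} cancels the $j$-th part of the flux exactly.

{\bf Step 1. The region $\rho\le2\rho_0$.} By Lemma \ref{disp}(i), $\omega(\eta)-|\omega-\omega'|\gtrsim\kappa r|\eta|$. On the stationary component, the divisor $|\omega-\omega'|\sim|r-r'|$ is compensated by the second property of $\mathsf n$. Thus the kernel of $\mathcal Y_1$ is $O((\kappa r)^{-1}|\hat V^\flat|)$, and $\e\|\mathcal Y_1\|=o(1)$.

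This bound is too weak for \eqref{corr}, so we estimate the errors directly. Those involving $\mathsf q$, $\mathcal G$ or $V^\sharp$ are admissible, since $\e/\kappa\le1$. The others come from $\e\cK^\flat\Psi$ and from $\e Q(V^\flat,V^\flat)$. They are quadrilinear forms in $V^\flat,V^\flat,\Psi,\bar\Psi$, in which $\Psi$ and $\bar\Psi$ have frequencies $\xi,\xi'$ in $\{\rho\le3\rho_0\}$. Their symbols are
\begin{equation}\label{quart}
O(\e^2/\kappa)=O\big(\e^2\kappa^{-2}N^{-1}(\kappa|\xi|)^{1/2}(\kappa|\xi'|)^{1/2}\big).
\end{equation}

Let $I$ be an interval of length at most $\delta/\e$, where $\delta$ is a small constant. By \eqref{Y}, $\|\langle D\rangle^2V^\flat\|_{Y(I)}\lesssim1$. Put $y(\lambda)=\|1_{|D|\le\lambda}\Psi\|_{Y(I)}$. For $\lambda\le4\rho_0/\kappa$, \eqref{Y}, \eqref{Psi} and Lemma \ref{free}(c) give
$$y(\lambda)\le CZ+C|I|^{1/2}\e\kappa^{-1}y(\lambda+N)\le CZ+\tfrac12\,y(\lambda+N).$$
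Also $y(5\rho_0/\kappa)\lesssim Z/\e$, directly from \eqref{Y}. Iterating about $\rho_0/(\kappa N)$ times, we obtain $y(3\rho_0/\kappa)\lesssim Z$.

By \eqref{quart} and Lemma \ref{free}(c),(d), the integral over $I$ of each quadrilinear form is $O(Z^2\e^2\kappa^{-2}N^{-1}|\log\e|)$. There are $O(1/\e)$ intervals, so the total is $O(Z^2N^{-1}|\log\e|)=o(1)$. Hence the first part of the flux plus $\frac d{dt}\e\operatorname{Re}\langle\mathcal Y_1\Psi,\Psi\rangle$ is admissible.

{\bf Step 2. The region $\rho_0\le\rho\le2R$.} Here $r^{-2}\lesssim\mu\sim\e$, so we may replace $\mathsf n$ by $\mathsf n_1$. For the same reason we may replace $i[\omega,T_y]$ by $T_{ge\cdot\nabla y}$. Take
$$y=\tfrac12\chi_2\big[A_2\zeta^\flat+(A_3+gA_2)\,e\cdot v^\flat\big]\quad(n=2),\qquad y=\tfrac12\chi_2A_3\,e\,v^\flat\quad(n=1).$$
The components of $\cL V^\flat$ are $-\nabla\cdot v^\flat+z$ and $-\nabla\zeta^\flat+O(\mu)$, where $z=(1-\sA/\sB)\nabla\cdot v^\flat$. By \eqref{action},
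$$\chi_2\mathsf n_1+\dot y+g\,e\cdot\nabla y\in\tfrac12\chi_2A_2z+\mu S(1)\quad(n=2),\qquad\chi_2\mathsf n_1+\dot y+g\,e\cdot\nabla y\in\mu S(1)\quad(n=1).$$
It remains to treat $z$ when $n=2$. We have $z\in\kappa S(1)$ and $|\nabla_\xi(\chi_2A_2)|\lesssim\kappa$. So $T_{\chi_2A_2z}$ differs from $z\,(\chi_2A_2)(D)$ by an operator of norm $O(\mu)$. The function $z$ depends only on the acoustic part of $V^\flat$. Proposition \ref{low}, Lemma \ref{free}(a) with $q=3$, and Bernstein's inequality therefore give
$$\e\int_0^{t^*}\|z\|_{L^\infty}dt\lessapprox\e\kappa\cdot\e^{-4/3}\kappa^{-1/6}\sim\e^{1/12}.$$
By \eqref{corr}, the second part of the flux plus $\frac d{dt}\e\langle T_y\Psi,\Psi\rangle$ is admissible.

{\bf Step 3. The region $\rho\ge R$, when $n=1$ or $\nu_\infty<1$.} By Lemma \ref{disp}(iii), $|\omega-\omega'\pm\omega(\eta)|\gtrsim\langle\nu\rangle|\eta|$. If $n=2$, we also have $|\omega-\omega'|\sim g|r-r'|\gtrsim h|r-r'|$. Differentiating these divisors in $\bar\xi$ gains a factor $1/r$. By the first two properties of $\mathsf n$, $\mathcal Y_3=T_{y_3}$ with $y_3\in S(1)$. So \eqref{corr} removes the third part of the flux.

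{\bf Step 4. The region $\rho\ge R$, when $n=2$ and $\nu_\infty>1$.} Here resonances do occur. Take smooth real symbols $\theta_j$ with $\sum\theta_j^2=1$ on $\{\rho\ge R/2\}$. We choose $\theta_j$ supported in $r\sim\lambda_j\gtrsim R/\kappa$ and in a cone of small fixed aperture around a unit vector $e_j$, with boundedly many $j$ for each dyadic scale. For $R$ large we have, on a slightly larger region,
$$e_j\cdot\nabla\omega\ge g_j,\qquad g_j\ge g_*>1,\qquad g_j\sim\nu(\lambda_j).$$
Let $\Phi_j,\varphi_j$ be given by Lemma \ref{ghost} for $V^\flat$ and $e_j$. Put
$$u_j=\theta_j(D)\Psi,\qquad\mathcal M=\sum_j\langle\Phi_ju_j,u_j\rangle,\qquad\mathcal D=\sum_j\|\varphi_ju_j\|^2 .$$

Taylor's formula in $\eta$, with $\xi'$ fixed, gives
\begin{equation}\label{taylor}
\theta_j\cK^\flat=iV^\flat\cdot m_0(D)\theta_j+\sum_{1\le|\beta|\le2}\p^\beta V^\flat\cdot m_\beta(D)+O(\mu).
\end{equation}
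Here $m_0$ is real and of size $\lambda_j$, the $m_\beta$ are bounded, and all the terms are localized to $r\sim\lambda_j$. The operator obtained by composing $\theta_j$ with the third part of $\cK^\flat+\cK^{\flat*}$ has an expansion of the same kind, without the first term. Since $|\p^\beta V^\flat|\lesssim\varphi_j$, the third part of the flux is
\begin{equation}\label{flux3}
O\big(\e\mathcal D^{1/2}\|\Psi\|+\e^2\|\Psi\|^2\big).
\end{equation}

We now differentiate $\mathcal M$, and omit the index $j$. If a symbol of size $A$ is smooth at scale $\lambda$ and supported in $r\sim\lambda$, its convolution kernel $K$ satisfies $\int|x|^l\langle x\rangle^4|K|\lesssim A\lambda^{-l}$. By Lemma \ref{ghost},
$$\Phi(x')-\Phi(x)=(x'-x)\cdot e\,\varphi(x)^2+O\big(|x-x'|^2\langle x-x'\rangle^2\varphi(x)\varphi(x')\big).$$
Let $\tilde g\ge g_j$ be a symbol that coincides with $e\cdot\nabla\omega$ on the support of $\theta$ and with $g_j$ outside the larger region. Schur's test gives
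$$\langle i[\omega,\Phi]u,u\rangle=\langle\tilde g(D)\varphi u,\varphi u\rangle+O(g_j/\lambda)\|\varphi u\|^2\ge(1-o(1))\,g_j\|\varphi u\|^2 .$$
Since $\p_t\Phi\ge-(1+o(1))\varphi^2$, the linear terms contribute at least $c_1\mathcal D$ to $\frac d{dt}\mathcal M$, for some $c_1>0$.

The first term of \eqref{taylor} contributes $\e\langle i[\Phi V^\flat,m_0(D)]u,u\rangle$. This is $O(\e\|\varphi u\|\|u\|)$ by Schur's test, because $|\nabla(\Phi V^\flat)|\lesssim\varphi$. After summation in $j$, this term and the other terms of \eqref{taylor} are bounded by \eqref{flux3}.

The term $iT_{\mathsf q}$ contributes through the commutators $[\theta,T_{\mathsf q}]$ and $[\Phi,T_{\mathsf q}]$, with $T_{\mathsf q}$ localized to $r\sim\lambda$. Both are $O(\e^2)$. For the second one, we use that $[e^{i\eta\cdot x},T_{\mathsf q}]=O(\e^2|\eta|)$ and that $\widehat{\nabla\Phi}$ is a finite measure. Altogether,
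$$\frac{d\mathcal M}{dt}\ge c_1\mathcal D-C\e\mathcal D^{1/2}\|\Psi\|-C\e^2\|\Psi\|^2-C\|\mathcal G\|\|\Psi\| .$$
Fix $\delta'>0$ with $\delta'|\mathcal M|\le\frac14\|\Psi\|^2$. By \eqref{flux3} and Young's inequality, the third part of the flux minus $\delta'\frac d{dt}\mathcal M$ is bounded above by an admissible term.

{\bf Step 5. The energy estimate.} Let
$$E=\|\Psi\|^2+\e\operatorname{Re}\langle(\mathcal Y_1+T_y)\Psi,\Psi\rangle+E_3,$$
where $E_3=\e\operatorname{Re}\langle\mathcal Y_3\Psi,\Psi\rangle$ in the case of Step 3, and $E_3=-\delta'\mathcal M$ in the case of Step 4. Then $\frac12\|\Psi\|^2\le E\le2\|\Psi\|^2$, and
$$E(t)\le E(0)+C\e^2\int_0^t(E+M^2)\,dt'+o(1).$$
Gronwall's lemma and \eqref{equiv} prove Proposition \ref{high}. \qed

\subsection{The case $\nu_\infty=1$}\label{exc}
Here $b,d>0$, $c<0$, $\nu\sim1$ and $h\sim\langle\rho\rangle^{-2}$. We repeat the argument with $R=1/\kappa$.

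By Lemma \ref{disp}(ii), the coefficient of $F$ in \eqref{action} is $\gtrsim h$, while the other terms are $O(h)$. So $F_0$ and $y$ belong to $S(1)$ uniformly in $R$, the bound on $F_0$ does not depend on $s$, and Step 2 is unchanged. For $\rho\ge R$ we have $h\lesssim\mu$. Hence the third part of the flux is admissible as it stands, and we take $E_3=0$.

In \eqref{ansatz} we replace the norm of $V(t)$ by $\|1_{|D|\le N^2}V\|_{\cX^s}+\|\psi\|+\|\mathsf w\|$. The weight of this norm is comparable to $\langle r\rangle^s$ up to $r=1/\kappa$. It varies by at most a fixed power of $\rho$ up to $r=4/\kappa^2$, and it grows like the weight of $\cX^s$ afterwards. For large $s$, the new norm therefore lies between those of $\cX^{s/3}$ and $\cX^s$, up to constants.

The ansatz still gives $\|wU\|\lesssim Z$ and $\|1_{|D|\ge\lambda}V\|\lesssim Z\lambda^{-s}$ for $\lambda\le N^4$, which is what Proposition \ref{low} uses. It also gives $|V^\sharp|_*\le\e^{10}$, and the remainder in \eqref{psi} is $\lessapprox N^{-s/3}$. So the bootstrap closes in the new norm.

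For fixed $\e$, this norm is equivalent to that of $\cX^s$. Since $b,d>0$, the map $Q$ is bounded on $\cX^s$, and the solution continues as long as its norm stays finite. This completes the proof of Theorem \ref{T1}. \qed

\section{Optimality of the time scale}
We prove Theorem \ref{T2}, so that $1<\nu_\infty<\infty$. We build a long wave that compresses one supersonic ray during the whole time $\tau=T/\e^2$, and we send a short wave along that ray. We work with \eqref{S}; the constant change of time is absorbed by taking $s$ larger.

{\bf Step 1. The long wave.} Let $\Omega(\xi)=\omega(\xi)-\nu_\infty\xi_1$. Fix $\Theta\in C_c^\infty(\R^2)$, nonnegative and even in $\xi_2$, supported in $\{1\le\xi_1\le2\}$, and equal to $1$ near a point of the cone $|\xi|=\nu_\infty\xi_1$. Let $\Sigma=\{|\Omega|\le1/(10\tau)\}$ and
$$\phi^0(t,x)=-\tau^{1/2}\int_\Sigma\cos(x\cdot\xi-t\omega(\xi))\,\Theta(\xi)\,d\xi,\qquad V^0=(-\sD\,\p_t\phi^0,\nabla\phi^0).$$
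Then $V^0$ is a free wave. Since $\p_{\xi_1}\Omega\le1-\nu_\infty<0$ on the support of $\Theta$, we have $\int_\Sigma\Theta\sim1/\tau$. Hence $\|V^0\|_{\cX^s}\le C(s)$ and $|V^0|_*\le C\tau^{-1/2}$.

At the point $x=(\nu_\infty t+z,0)$ the phase equals $z\xi_1-t\Omega$. Therefore, for $0\le t\le\tau$,
\begin{equation}\label{pump}
\p_1v_1^0\ge c_2\tau^{-1/2}\quad\text{if }|z|\le0.6,\qquad\qquad z\,v^0_1>0\quad\text{if }0.2\le|z|\le0.6 .
\end{equation}
The constants $c_2>0$ and $C$ depend neither on $s$ nor on $T$.

{\bf Step 2. The short wave.} Let $\lambda$ be large depending on $\e$, and let $o_\lambda(1)$ denote quantities that tend to zero as $\lambda\to\infty$ with $\e$ fixed. Let $\psi^1$ be the Gaussian $(\lambda/\pi)^{1/2}e^{-\lambda|x|^2/2+i\lambda x_1}$, cut off in frequency to $r\sim\lambda$ by a radial multiplier. Take
$$V_0=V^0(0)+\big(m_1^{-1}\operatorname{Re}\psi^1,\ \nabla m_2^{-1}\operatorname{Im}\psi^1\big).$$
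This datum is curl free, and $\|V_0\|_{\cX^s}\le M=M(s)$. By Theorem \ref{T1}, the solution exists on $[0,\tau]$, with bounds independent of $\lambda$. By uniqueness it is symmetric under $x_2\mapsto-x_2$. By Proposition \ref{low},
$$V^\flat=V^0+V',\qquad\|\langle D\rangle^{20}V'\|_{Y([0,\tau])}=o(1).$$
In particular $|V|_*=o(1)$. So in \eqref{Psi} both $\mathcal G$ and $\mathsf q$ are $o(\e^2)$, and $\Psi(0)=\psi^1+o(1)$.

The skew-adjoint part of $\cK^\flat$ has a kernel that is even in $\eta$, apart from the factor $\hat V^\flat$. Hence
$$\cK^\flat=iT_{\mathsf k^\flat}+\tfrac12T_{\mathsf n_1}+\text{an operator of order }-1,$$
where $\mathsf k^\flat$ is \eqref{k} evaluated on $V^\flat$.

{\bf Step 3. The ray.} Let $(x(t),\xi(t))$ be the bicharacteristic of $H=\omega-\e\mathsf k^\flat-\mathsf q$ issued from $(0,(\lambda,0))$. By symmetry, $x_2=\xi_2=0$. Also $\xi_1\sim\lambda$, with constants depending on $\e$. As $r\to\infty$, we have $g\to\nu_\infty$, $\sB^{-1}+\sD^{-1}\to1$ and $\nu/\sA\to0$. By \eqref{k}, the function $z=x_1-\nu_\infty t$ therefore satisfies
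$$\dot z=-\tfrac\e2(v_1^0+v_1')(t,x(t))+o(\e^2)+o_\lambda(1).$$
The ray is supersonic. So \eqref{trace} and the Cauchy--Schwarz inequality give
$$\e\int_0^\tau(|V'|+|\nabla V'|)(t,x(t))\,dt=o(1).$$
Together with the second part of \eqref{pump}, this shows that $|z|\le0.2+o(1)$ on $[0,\tau]$.

In \eqref{n1} we have, as $r\to\infty$, $A_3\to0$, $|A_2|\le1$ and $|A_1-2s|\le C$, with $C$ independent of $s$. For large $s$, the first part of \eqref{pump} then gives
$$J(t):=\frac\e2\int_0^t\mathsf n_1(t',x(t'),\xi(t'))\,dt'\ge\frac{c_2s}4\,\e\,t\,\tau^{-1/2}-o(1).$$
In particular, $J\ge-1$ on $[0,\tau]$ and $J(\tau)\ge c_2s\sqrt T/4-1$.

{\bf Step 4. Growth.} Let $b_\lambda$ be the Gaussian beam along the ray that starts from the Gaussian of Step 2 (see \cite{Ra}). It solves $\p_tb_\lambda=-iH_2b_\lambda$, where $H_2$ is the Weyl quantization of the second order Taylor polynomial of $H$ at $(x(t),\xi(t))$. It has norm $1$, and it is a Gaussian of width $O(\lambda^{-1/2})$ in $x$ and $O(\lambda^{1/2})$ in $\xi$, with constants depending on $\e$.

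The symbol $H$ has order one and four bounded derivatives in $x$, and it is smooth in $\xi$, all uniformly in $\lambda$. Cut $b_\lambda$ off to frequencies $r\sim\lambda$, which produces a negligible error. Taylor's formula gives, in $L^2$,
$$\p_tb_\lambda+iT_Hb_\lambda=o_\lambda(1),\qquad T_{\mathsf n_1}b_\lambda=\mathsf n_1(t,x(t),\xi(t))\,b_\lambda+o_\lambda(1).$$
By \eqref{Psi} and Step 2,
$$\frac d{dt}\big(e^{-J}\langle\Psi,b_\lambda\rangle\big)=e^{-J}\langle\mathcal G,b_\lambda\rangle+o_\lambda(1)=o(\e^2)+o_\lambda(1).$$
At $t=0$ we have $\langle\Psi,b_\lambda\rangle=1+o(1)+o_\lambda(1)$. Choosing first $\e$ small and then $\lambda$ large, we obtain $\|\Psi(\tau)\|\ge\frac12e^{J(\tau)}$. By \eqref{equiv}, this proves Theorem \ref{T2} for large $s$. \qed

\section{Final comments}
Let $T_\e$ be the life span of the solution issued from a fixed smooth datum. Theorem \ref{T1} shows that $\e^2T_\e\to\infty$. In \cite{SX} the dichotomy ``$T_\e=\infty$ or $T_\e=O(1/\e)$'' is conjectured. For smooth data and $\mu\sim\e$, the second alternative is now excluded, so the conjecture amounts to global existence for small $\e$. We do not prove global existence.

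Theorem \ref{T2} concerns the uniform estimate, and not blow-up. It covers two families of systems in dimension two. For the other systems, and in dimension one, the uniform estimate may hold for longer. Finally, in contrast with Theorem A, our results use the relation $\mu\sim\e$ and a large regularity index $s_0$, which we have not tried to optimize.

\end{document}
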